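# Differential Equations for Sine-Gordon Correlation Functions away from the Free Fermion Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the 2-point functions of the sine-Gordon fields $\exp(i\alpha\hat\beta\Phi)$ about the free fermion point. At every order the coefficient obeys a linear differential equation whose coefficients are rational in the Painlevé data of the free theory. The first-order coefficient is computed in terms of two Fredholm minors, and a closed differential system for it is given explicitly. The proof uses only the form factor equations and their standard regularity conditions. It rests on the fact that the connected $2n$-soliton form factor vanishes to order $n-1$.

## 1. Introduction

Painlevé equations entered field theory with the Ising correlators of Wu, McCoy, Tracy and Barouch [1], and were extended to charged fermions by Sato, Miwa and Jimbo [2]. Bernard and LeClair [3] obtained them for the exponential fields of the sine-Gordon theory at its free fermion point. They summed the form factor series to a Fredholm determinant and applied the methods of Its, Izergin, Korepin and Slavnov [4]. The result has since been rederived from Ward identities [5], related to conformal blocks [6], and proved for the probabilistic model [7]. All of this concerns free fermions, and [3] ends by asking what survives the interaction.

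Away from the free point the form factors are known as multiple integrals [8,9,10]. Some with few particles have been compared with Thirring perturbation theory [11], and Poghossian [12] computed the 1-point function to first order. To our knowledge, no differential equation has been found for the corrections to the 2-point functions. The closest analogue is non-relativistic: the $1/c$ correction to the density matrix of the Bose gas is expressed through Painlevé V [13].

In this paper we obtain such equations to all orders. We take
$$S=\frac1{4\pi}\int d^2z\,\big(\partial_z\Phi\,\partial_{\bar z}\Phi+\lambda\cos\hat\beta\Phi\big),\qquad \xi=\frac{\hat\beta^2}{2-\hat\beta^2}=1+\delta ,$$
and set the soliton mass to 1. For $O_\alpha=e^{i\alpha\hat\beta\Phi}$ and $0<|\alpha|,|\alpha'|<1$, write
$$\frac{\langle O_\alpha(r)\,O_{\alpha'}(0)\rangle}{\langle O_\alpha\rangle\langle O_{\alpha'}\rangle}=\sum_{k\ge0}\delta^k\,G_k(r). \tag{1.1}$$
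Here $G_k$ is defined by expanding each term of the form factor series at $\delta=0^+$ and then summing over the particle number. Put
$$\nu=\alpha-\alpha',\qquad \mu=\alpha+\alpha',\qquad \gamma=\pi^{-2}\sin\pi\alpha\,\sin\pi\alpha' .$$
The result of [3] is
$$\Big(\partial_r^2+\frac1r\partial_r\Big)\log G_0=-\sinh^2\varphi,\qquad
\Big(\partial_r^2+\frac1r\partial_r\Big)\varphi=\frac12\sinh2\varphi+\frac{\nu^2}{r^2}\frac{\sinh\varphi}{\cosh^3\varphi}, \tag{1.2}$$
with $\varphi\sim2\sqrt\gamma\,K_\nu(r)$ at large $r$. (The last coefficient is printed as $4\nu^2$ in [3]. The Bessel asymptotics requires $\nu^2$; see appendix C and [5].) By (1.2), the field of functions
$$\mathcal P=\mathbb C(r,e^{\varphi},\varphi')$$
is closed under $d/dr$. We prove three statements.

**(I)** *For every $k$, the function $G_k$ satisfies a non-trivial homogeneous linear differential equation in $r$ with coefficients in $\mathcal P$.*

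**(II)** *Let $R$ be the resolvent of the free kernel (2.12). With $u=e^\theta$, put*
$$\rho(\theta)=R(u,u),\qquad \mathcal N(\theta_1,\theta_2)=R(u_1,u_2)R(-u_1,-u_2)-R(u_1,-u_2)R(-u_1,u_2). \tag{1.3}$$
*Then*
$$\frac{G_1}{G_0}=\int d\theta\,\rho(\theta)\big[c+(\theta+\kappa)(r\sinh\theta-\nu)\big]+\iint d\theta_1d\theta_2\;w(\theta_1-\theta_2)\,\mathcal N(\theta_1,\theta_2)-\pi^2\!\int d\theta\,\mathcal N(\theta,\theta), \tag{1.4}$$
*where*
$$w(\theta)=(\theta\cosh\nu\theta+\kappa'\sinh\nu\theta)\coth\theta+\frac\pi2(\cot2\pi\alpha+\cot2\pi\alpha')\frac{\sinh\mu\theta}{\sinh\theta},$$
$$c=\frac{\pi\alpha}{\sin2\pi\alpha}+\frac{\pi\alpha'}{\sin2\pi\alpha'}-1,\qquad \kappa=\frac\pi4(\cot\pi\alpha-\cot\pi\alpha'),\qquad \kappa'=\frac\pi2(\cot2\pi\alpha-\cot2\pi\alpha').$$
*When $\alpha$ or $\alpha'$ equals $\pm\frac12$, the formula is read as a limit.*

**(III)** *The right side of (1.4) is a finite combination of potentials that obey the closed system (3.5)–(3.7). The coefficients of this system are explicit elements of $\mathcal P$.*

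As in [3], the theory is defined by its form factors. The properties we assume of them are listed in section 2.1. We make no claim about the convergence of the series in $\delta$.

## 2. Correlation Functions as Fredholm Minors

### 2.1 Form factors

Solitons have rapidities $\theta_i$ and charges $\varepsilon_i=\pm$, and $\theta_{ij}=\theta_i-\theta_j$. Let $P_{ij}$ exchange two opposite charges and annihilate equal ones. The S-matrix [14] is $S_{ij}=S_0$ on equal charges and $S_T+S_RP_{ij}$ on opposite ones, where
$$S_0=-\exp\Big(i\!\int_0^\infty\!\frac{dt}{t}\frac{\sin\theta t\,\sinh\frac{\pi\delta t}2}{\sinh\frac{\pi\xi t}2\cosh\frac{\pi t}2}\Big),\qquad
\frac{S_T}{S_0}=\frac{\sinh\frac\theta\xi}{\sinh\frac{i\pi-\theta}\xi},\qquad \frac{S_R}{S_0}=\frac{\sinh\frac{i\pi}\xi}{\sinh\frac{i\pi-\theta}\xi}.$$
Thus
$$S_{ij}=-1-i\pi\delta\Big(d_{ij}+\frac{P_{ij}}{\sinh\theta_{ij}}\Big)+O(\delta^2),\qquad
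d_{ij}=\begin{cases}\ \ \frac12\tanh\frac{\theta_{ij}}2,&\varepsilon_i=\varepsilon_j,\\[2pt] -\frac12\coth\frac{\theta_{ij}}2,&\varepsilon_i\ne\varepsilon_j.\end{cases} \tag{2.1}$$

Let $F=F^\alpha$ be the form factors of $O_\alpha/\langle O_\alpha\rangle$. They vanish on charged states, so the particle number is $N=2n$. Each charge index stays attached to its rapidity. With $\omega_i=e^{2\pi i\alpha\varepsilon_i}$, the form factor equations [8,9,10] are
$$F(\dots\theta_i,\theta_j\dots)=S_{ij}(\theta_{ij})\,F(\dots\theta_j,\theta_i\dots), \tag{2.2}$$
$$F(\theta_1+2\pi i,\theta_2,\dots,\theta_N)=\omega_1\,F(\theta_2,\dots,\theta_N,\theta_1), \tag{2.3}$$
$$2\pi i\operatorname*{Res}_{\theta_{12}=i\pi}F=\Big(\delta_{\varepsilon_1,-\varepsilon_2}-\omega_1\,[S_{23}\cdots S_{2N}]_{\varepsilon_2}^{-\varepsilon_1}\Big)F(\theta_3,\dots,\theta_N). \tag{2.4}$$
The bracket denotes a matrix element in the space of particle 2.

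We also assume the usual regularity and minimality conditions, in the following form.

* Near $\delta=0$ the only poles are the kinematic one, the one that becomes the first breather, and its image under (2.3). Precisely,
$$F\prod_{i<j}(\theta_{ij}-i\pi)(\theta_{ij}+i\pi\delta)(\theta_{ij}-2\pi i-i\pi\delta)$$
is holomorphic in $\delta$, in $\alpha$ for $|\mathrm{Re}\,\alpha|<1$, and in the rapidities near the tube $\mathrm{Im}\,\theta_1\ge\dots\ge\mathrm{Im}\,\theta_N\ge\mathrm{Im}\,\theta_1-2\pi$. It grows at most exponentially in the rapidities, locally uniformly in $\delta$ and $\alpha$.
* For $|\alpha|<\frac12$, each coefficient $F^{(k)}$ of $F=\sum\delta^kF^{(k)}$ stays bounded as $\mathrm{Re}\,\theta_1\to\pm\infty$ with the other rapidities fixed.

Nothing else about the interacting theory is used.

For $\delta\ne0$ we have $S_T(0)=0$ and $S_0(0)=S_R(0)=-1$. Then (2.2) forces $F$ to vanish when two adjacent rapidities coincide. Hence
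$$\big(1+i\pi\delta/\theta_{12}\big)F\quad\text{is regular at }\theta_{12}=0, \tag{2.5}$$
order by order in $\delta$.

These conditions have the following **uniqueness property**. Let $|\alpha|<\frac12$, and let $X$ have poles at most on $\theta_{ij}\in i\pi\mathbb Z$. Suppose that $X$ is antisymmetric, is multiplied by $-\omega_1$ under $\theta_1\to\theta_1+2\pi i$, is regular at $\theta_{12}=0$ and $i\pi$, and is bounded as $\mathrm{Re}\,\theta_1\to\pm\infty$. Then $X=0$.

Indeed, $X$ is entire in $\theta_1$, and so has a Fourier series in the modes $e^{(\varepsilon_1\alpha+\frac12+l)\theta_1}$, $l\in\mathbb Z$. None of these is bounded in both directions. Identities proved in this way extend to $|\alpha|<1$ by analyticity.

In particular $F^{(0)}$ is the free solution of [3]. For $n$ solitons $\theta_i$ followed by $n$ antisolitons $\theta'_j$,
$$F^{(0)}=(-1)^{\frac{n(n-1)}2}\Big(\frac{\sin\pi\alpha}{i\pi}\Big)^ne^{\alpha\Theta}D,\qquad D=\det\frac1{2\cosh\frac{\theta_i-\theta'_j}2},\qquad\Theta=\sum_i(\theta_i-\theta_i'). \tag{2.6}$$

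### 2.2 Expansion about the free fermion point

Call a function *elementary* if it is a finite sum of terms
$$(\text{monomial in the }\theta_i)\times(\text{exponential of a linear form})\times Q,\qquad Q\in\mathbb C[u_i^{\pm1},(u_i^2-u_j^2)^{-1}].$$
Define connected form factors by
$$F=\sum_\pi\mathrm{sgn}(\pi)\prod_{B\in\pi}F^c(B),$$
where $\pi$ runs over partitions of the particles into even blocks, each kept in its original order. We first state three facts and then prove them.

**(a)** Every $F^{(k)}$ is elementary.

**(b)** The connected $2n$-particle form factor is $O(\delta^{n-1})$.

**(c)** The first-order form factors are
$$F^{(1)}=\Big(\frac{n\pi\alpha}{\sin2\pi\alpha}+\sum_{i<j}t_{ij}\Big)F^{(0)}, \tag{2.7}$$
$$t_{ij}=\frac{i\pi-\theta_{ij}}2\,d_{ij}+\frac{\pi\,\varepsilon_i\omega_i}{2\sin2\pi\alpha}\frac{P_{ij}}{\sinh\theta_{ij}}+\frac\pi4(\varepsilon_i-\varepsilon_j)\,h_\alpha(\theta_{ij}),$$
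where $h_\alpha(\theta)=\cot2\pi\alpha\,\coth\theta-\frac12\cot\pi\alpha\,\tanh\frac\theta2$.

*Proof of (a).* The Taylor coefficients of $S_{ij}$ are polynomials in $\theta_{ij}$ with coefficients rational in $e^{\theta_{ij}}$, and their poles lie on $i\pi\mathbb Z$. For $S_0$ this follows by expanding under the integral and closing the contour. So they are annihilated by powers of $T_i-1$, where $T_i$ shifts $\theta_i$ by $2\pi i$.

By (2.2) and (2.3), $(T_1+\omega_1)F^{(k)}$ is a combination of lower $F^{(l)}$ with coefficients of this kind. By induction, $F^{(k)}$ is annihilated by a power of $(T_1+e^{2\pi i\alpha})(T_1+e^{-2\pi i\alpha})$. By (2.2) the same holds for each $T_i$.

Thus $F^{(k)}$ is a finite sum of monomials times exponentials times periodic functions $Q$. Each $Q$ is a combination of finitely many shifts of $F^{(k)}$. After multiplication by a power of $\prod(u_i^2-u_j^2)$ it is entire, periodic and of exponential growth, hence a Laurent polynomial in the $u_i$.

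*Proof of (b).* We use induction on $n$. By the hypothesis, a product of $l\ge2$ connected functions of $2n$ particles in all is $O(\delta^{n-l})$. Each equation of section 2.1 holds with any set of spectators, so terms containing a block that the equation does not touch cancel.

Let $\Xi_{ij}=O(\delta^{n-2})$ be the sum over two-block partitions that separate $i$ from $j$. What remains is the following.

* Equation (2.2) gives $F^c(..i,j..)-S_{ij}F^c(..j,i..)=-(1+S_{ij})\,\Xi_{ij}=O(\delta^{n-1})$.
* Equation (2.3) holds for $F^c$ unchanged.
* By (2.5), $(1+i\pi\delta/\theta_{12})(F^c+\Xi_{12})$ is regular at $\theta_{12}=0$, and so is $\Xi_{12}$. The polar part of $(1+i\pi\delta/\theta_{12})F^c$ is therefore $O(\delta^{n-1})$.
* In (2.4) write $-S_{2j}=1+O(\delta)$. The residue of $F^c$ is a sum over partitions of $\{3,\dots,N\}$ into $l$ blocks, each hit by at least one $O(\delta)$ factor. Its order is at least $l+(n-1-l)=n-1$.

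If the lowest non-vanishing coefficient of $F^c$ had order below $n-1$, it would satisfy the hypotheses of the uniqueness property. This is a contradiction.

*Proof of (c).* In appendix A we verify that (2.7) satisfies all the conditions to first order. The uniqueness property and induction on $n$ then identify it with $F^{(1)}$.

### 2.3 The sum over charges

One cannot insert (2.7) into the form factor series on the real axis. The pole at $\theta_{ij}=-i\pi\delta$ and its complex conjugate pinch the contour as $\delta\to0$. We avoid the pinch by using the triangular basis familiar from Smirnov's work [8].

Let $\bar F$ denote the analytic continuation of the complex conjugate. For small $\eta>0$, the $2n$-particle term of (1.1) equals
$$\frac1{n!^2}\int_{\mathbb R+i\eta}\!\!d^n\theta\int_{\mathbb R-i\eta}\!\!d^n\theta'\;e^{-r\sum_i(\cosh\theta_i+\cosh\theta_i')}\;\frac{F^{\alpha}_{+\cdots+-\cdots-}(\theta,\theta')\;\bar F^{-\alpha'}_{-\cdots-+\cdots+}(\theta',\theta)}{\prod_{i,j}S_T(\theta_i-\theta_j')}. \tag{2.8}$$

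To prove this, take $\delta>0$ and split $2n$ distinct real rapidities into sets $I,J$ of size $n$. Let $|I\rangle$ be the state with solitons $I$ followed by antisolitons $J$. Let $|I\rangle'$ be the state with antisolitons $J$ followed by solitons $I$. Then
$${}'\langle I'|I\rangle=\delta_{II'}\prod_{i\in I,\,j\in J}S_T(\theta_{ij}). \tag{2.9}$$
For $I=I'$, each of the $n^2$ exchanges that convert one ordering into the other must be a transmission. For $I\neq I'$, reordering equal charges costs only a phase, so we may put an element of $I\setminus I'$ first in both states. It is then never exchanged, and it has opposite charges in the two states. The overlap vanishes.

There are $\binom{2n}n$ choices of $I$, so (2.9) gives a resolution of the identity on the neutral states. Inserting it gives (2.8) with $\eta=0$.

Both form factors in (2.8) vanish at $\theta_i=\theta_j'$, which cancels the poles of $1/S_T$. Their breather poles both lie at $\theta_i-\theta'_j=-i\pi\delta$, so the contours may be shifted as stated. There are no such poles between equal charges. Indeed, $S_0$ is regular near the real axis, and the two sides of (2.2) would have these poles on opposite sides of it.

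On the shifted contours, (2.8) is holomorphic at $\delta=0$ and can be expanded under the integral.

### 2.4 Fredholm minors

At $\delta=0$ the integrand of (2.8) is
$$(-\gamma)^n\,e^{\nu\Theta-r\sum_i(\cosh\theta_i+\cosh\theta_i')}\,D^2 . \tag{2.10}$$
Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the normalized average with this weight, including the sum over $n$.

Let $X_{ij}$ be the factor by which $D$ is multiplied when $\theta_i$ and $\theta'_j$ are exchanged. Then $P_{ij}F^{(0)}=-e^{-2\alpha(\theta_i-\theta_j')}X_{ij}F^{(0)}$. We add the first-order contributions of $F$, $\bar F$ and $1/S_T$. The imaginary diagonal terms cancel, and $G_1/G_0=\langle\!\langle\Lambda\rangle\!\rangle$ with
$$\Lambda=n(c+1)-\sum_{\rm equal}\frac\theta2\tanh\frac\theta2+\sum_{\rm opposite}\Big[\frac\theta2\coth\frac\theta2+\frac\pi2\big(h_\alpha-h_{\alpha'}\big)(\theta)+X_{ij}\frac{v(\theta)}{\sinh\theta}\Big],$$
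$$v(\theta)=\frac\pi2\Big[(\cot2\pi\alpha'-i)\,e^{2\alpha'\theta}-(\cot2\pi\alpha+i)\,e^{-2\alpha\theta}\Big].$$
The sums run over pairs of equal and of opposite charge. In each term $\theta$ is the rapidity difference, taken as $\theta_i-\theta_j'$ for opposite charges.

The identities of appendix B reduce this to
$$\Lambda=n(c+1)+(\mathcal E+2\kappa\,\partial_+)\log D+\sum_{i,j}X_{ij}\,\frac{(\theta+\kappa')\cosh\theta+v(\theta)}{\sinh\theta}, \tag{2.11}$$
where $\mathcal E=\sum_i(\theta_i\partial_{\theta_i}+\theta'_i\partial_{\theta'_i})$ and $\partial_+=\sum_i\partial_{\theta_i}$.

We now write the kernel of [3] on the variable $x=\pm u$, with measure $d\theta$ on each half-line:
$$K(x,y)=\frac{e(x)^TJ\,e(y)}{x-y},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}, \tag{2.12}$$
$$e(u)=\gamma^{\frac14}u^{\frac{1+\nu}2}e^{-\frac r2\cosh\theta}\binom10,\qquad e(-u)=\gamma^{\frac14}u^{\frac{1-\nu}2}e^{-\frac r2\cosh\theta}\binom01 .$$
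Then $G_0=\mathrm{Det}(1+K)$, and the resolvent is defined by $1-R=(1+K)^{-1}$.

The resolvent exists for all $r>0$. For $\gamma<0$ the series for $G_0$ has positive terms. For $\gamma>0$ we have $\|K\|<\pi\sqrt\gamma/\cos\frac{\pi\nu}2\le1$.

The first Fredholm minor shows that solitons have density $\rho(\theta)$. The symmetry $\theta_i\leftrightarrow-\theta_i'$ of (2.10) shows that antisolitons have density $\rho(-\theta)$.

Next take the second minor, with rows $(u_1,-u_1)$ and columns $(u_2,-u_2)$. It equals $G_0\,\mathcal N$. Since $K$ only connects opposite half-lines, each determinant in its expansion factorizes into two Cauchy determinants. In one of them $\theta_1$ is a soliton and $\theta_2$ an antisoliton, and in the other the roles are reversed. Therefore
$$\Big\langle\!\!\Big\langle\sum_{i,j}X_{ij}\,g(\theta_i,\theta_j')\Big\rangle\!\!\Big\rangle=\iint d\theta_1d\theta_2\;e^{\nu\theta_{12}}\,\mathcal N(\theta_1,\theta_2)\,g(\theta_1,\theta_2). \tag{2.13}$$

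The weight contains $D^2$, so integration by parts gives
$$\langle\!\langle\mathcal E\log D\rangle\!\rangle=\int\!\rho\,\big[\theta(r\sinh\theta-\nu)-1\big]d\theta,\qquad 2\langle\!\langle\partial_+\log D\rangle\!\rangle=\int\!\rho\,(r\sinh\theta-\nu)\,d\theta .$$
Together with $n(c+1)$, these give the first term of (1.4).

For the last term of (2.11) we use (2.13) and let $\eta\to0$. As $\mathcal N$ is symmetric, only the even part of
$$\frac{e^{\nu\theta}\big[(\theta+\kappa')\cosh\theta+v(\theta)\big]}{\sinh(\theta+i0)}$$
contributes. The even part of its principal value is $w(\theta)$. Its residue at $\theta=0$ is $\kappa'+v(0)=-i\pi$, so the pole adds $(-i\pi)^2\int\mathcal N(\theta,\theta)\,d\theta$. This proves (II).

### 2.5 Relation to the conformal limit

We record two checks, which are not needed for the proofs.

First, for $n=1$ and $\alpha\to\frac12$, (2.7) gives
$$F^{(1)}_{+-}/F^{(0)}_{+-}=(\theta-i\pi)\big(\coth\theta-\tfrac14\tanh\tfrac\theta2-\tfrac12\big)-\tfrac12 .$$
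This is the logarithmic $\xi$-derivative of the closed expression for this form factor in [9].

Second, at order $\alpha\alpha'$ only $n=1$ contributes, and (1.4) gives
$$G_0+\delta G_1-1=-2\alpha\alpha'\Big[\int d\theta\,\frac{1+\delta\chi(\theta)}{4\cosh^2\frac\theta2}\,K_0\big(2r\cosh\tfrac\theta2\big)-\frac{\pi^2\delta}4K_0(2r)\Big],$$
where $\chi=\frac\theta2\coth\frac\theta2+\frac\theta{\sinh\theta}+1$.

Against the measure $d\theta/(4\cosh^2\frac\theta2)$, the three terms of $\chi$ integrate to $\frac{\pi^2}8$, $\frac{\pi^2}8-\frac12$ and $1$. With an extra factor $\log\cosh\frac\theta2$ they integrate to $\frac7{16}\zeta(3)$, $\frac7{16}\zeta(3)-\frac34+\frac12\log2$ and $1-\log2$. As $r\to0$ we therefore find, to first order in $\delta$,
$$2\alpha\alpha'\Big(1+\frac\delta2\Big)\Big[\log\frac r2+\gamma_E+1+\delta\Big(\frac78\zeta(3)-\frac14\Big)\Big],$$
where $\gamma_E$ is Euler's constant.

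Since $\hat\beta^2=1+\delta/2+O(\delta^2)$, this is the term of order $\alpha\alpha'$ in
$$r^{2\alpha\alpha'\hat\beta^2}\frac{\langle O_{\alpha+\alpha'}\rangle}{\langle O_\alpha\rangle\langle O_{\alpha'}\rangle},$$
with the Lukyanov–Zamolodchikov expectation values [15]. Without the contact term of (1.4), even the exponent would be wrong.

## 3. Differential Equations for Correlation Functions

### 3.1 The resolvent and the auxiliary linear system

We need the linear system of [3] in a gauge where its coefficients lie in $\mathcal P$. There is a two-component function $\Psi(x)$ such that
$$R(x,y)=\sqrt{|xy|}\;\frac{\Psi(x)^TJ\,\Psi(y)}{x-y},\qquad (r\partial_r\pm\partial_\theta)\Psi=\Big(U_\pm-\frac r2x^{\pm1}H_\pm\Big)\Psi, \tag{3.1}$$
where, in terms of Pauli matrices,
$$H_\pm=\sigma_3\cosh\varphi\mp J\sinh\varphi,\qquad U_\pm=\frac{\nu\sinh\varphi}{2\cosh^2\varphi}\,J\pm\Big(\frac{\nu}{2\cosh\varphi}\,\sigma_3-\frac{r\varphi'}2\,\sigma_1\Big). \tag{3.2}$$
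The proof is in appendix C.

The functions $\Psi(\pm e^\theta)$ are holomorphic for $|\mathrm{Im}\,\theta|<\frac\pi2$. There they decay like $e^{-\frac r2\cosh\theta}$, up to exponential factors, which justifies all integrations by parts below. We work at large $r$, where $\cosh\varphi\ne0$, and the equations then extend analytically in $r$.

### 3.2 The potentials

The kernel $\mathcal N$ depends on $\Psi$ only through the four-component vector
$$E(\theta)=\Psi(u)\otimes\Psi(-u).$$
Let $\Pi_\pm$ project onto symmetric and antisymmetric tensors, and let $\Omega=J\otimes J$. Substituting (3.1) into (1.3) gives
$$\mathcal N(\theta_1,\theta_2)=-\frac{E(\theta_1)^T\,\Omega\,(\Pi_++\Pi_-\cosh\theta_{12})\,E(\theta_2)}{\sinh^2\theta_{12}}.$$

With $\theta_1\in\mathbb R+i\eta$ and $\theta_2\in\mathbb R-i\eta$, define the vector and matrix potentials
$$m(s)=\int d\theta\,e^{s\theta}E(\theta),\qquad Z_j(s,t)=\iint d\theta_1d\theta_2\;e^{s\theta_1+t\theta_2}\,\frac{E(\theta_1)E(\theta_2)^T}{\sinh^j\theta_{12}} .$$
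They are entire in $s$ and $t$. The expression for $\mathcal N$ gives
$$Y(s,t)\equiv\iint\frac{e^{s\theta_1+t\theta_2}\,\mathcal N}{\sinh\theta_{12}}=-\operatorname{tr}\Omega\Big[\Pi_+Z_3(s,t)+\Pi_-\big(Z_3(s+1,t-1)-Z_2(s,t)\big)\Big]. \tag{3.3}$$

Since $\sum_jX_{ij}=1$ by (B.1), equation (2.13) implies $\rho(\theta_1)=\int d\theta_2\,e^{\nu\theta_{12}}\mathcal N$. The whole correction is thus one double integral. With $\theta=\theta_{12}$,
$$\frac{G_1}{G_0}=\iint\frac{\mathcal N\,W}{\sinh\theta},\qquad W=e^{\nu\theta}\Big\{(\theta+\kappa')\cosh\theta+v(\theta)+\big[c+(\theta_1+\kappa)(r\sinh\theta_1-\nu)\big]\sinh\theta\Big\}. \tag{3.4}$$

The function $W$ is a finite sum of exponentials $e^{s\theta_1+t\theta_2}$, multiplied by $1$, $\theta_1$ or $\theta_2$. It is regular at $\alpha,\alpha'=\pm\frac12$. So $G_1/G_0$ is obtained from $W$ by replacing these three kinds of term by $Y$, $\partial_sY$ and $\partial_tY$ respectively.

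### 3.3 The differential equations

Put $\mathbf U_\pm=U_\pm\otimes1+1\otimes U_\pm$ and $\mathbf H_\pm=H_\pm\otimes1-1\otimes H_\pm$. The potentials satisfy
$$(r\partial_r\mp s)\,m(s)=\mathbf U_\pm m(s)-\frac r2\,\mathbf H_\pm m(s\pm1), \tag{3.5}$$
$$\big(r\partial_r\mp(s+t)\big)Z_j(s,t)=\mathbf U_\pm Z_j(s,t)+Z_j(s,t)\mathbf U_\pm^T-\frac r2\Big[\mathbf H_\pm Z_j(s\pm1,t)+Z_j(s,t\pm1)\mathbf H_\pm^T\Big], \tag{3.6}$$
$$Z_j(s+1,t-1)-Z_j(s-1,t+1)=2Z_{j-1}(s,t),\qquad Z_0(s,t)=m(s)\,m(t)^T . \tag{3.7}$$

To prove them, note that (3.1) gives
$$(r\partial_r\pm\partial_\theta)E=\Big(\mathbf U_\pm-\frac r2e^{\pm\theta}\mathbf H_\pm\Big)E.$$
Integrating by parts yields (3.5). It also yields (3.6), because $\partial_{\theta_1}+\partial_{\theta_2}$ annihilates $\sinh\theta_{12}$. Equation (3.7) is immediate from the definitions.

It remains to see that the system closes. Equation (3.5), with the upper sign for $m(s)$ and the lower sign for $m(s+1)$, is closed on this pair. The same holds for $m(t)$ and $m(t+1)$. For $j=1,2,3$, use (3.6)

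* with the upper sign for $Z_j(s,t)$ and $Z_j(s+1,t-1)$;
* with the lower sign for $Z_j(s+1,t)$ and $Z_j(s,t+1)$.

Only two other matrices appear, and (3.7) removes them:
$$Z_j(s+2,t-1)=Z_j(s,t+1)+2Z_{j-1}(s+1,t),$$
$$Z_j(s-1,t+1)=Z_j(s+1,t-1)-2Z_{j-1}(s,t).$$

We obtain a closed first-order system, triangular in $j$, which contains all the terms of (3.3). Its coefficients are affine in $s$ and $t$, so the first derivatives in $s$ and $t$ extend it to a larger closed system. Initial values at a large $r$ are supplied by the convergent Neumann series for $\Psi$. This proves (III).

### 3.4 Higher orders

We now prove (I). The first step is to reduce $G_k$ to finitely many integrals.

In (2.8), multiply $F$ by $(-S_0)^{-1/2}$ for each pair of equal charges and by $(-S_T)^{-1}$ for each opposite pair. Multiply $\bar F$ by $(-S_0)^{1/2}$ for each equal pair, and by $(-1)^n$. The ratio in (2.8) becomes a product $f\tilde f$. By (2.2), both factors are antisymmetric in the $\theta_i$ and in the $\theta_j'$. Their Taylor coefficients are elementary, and holomorphic near the contours.

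The extra pair factors are $1+O(\delta)$, and at least $l-1$ of them are needed to join $l$ blocks. Hence the connected $2n$-point parts of $f$ and $\tilde f$ are still $O(\delta^{n-1})$.

Introduce auxiliary free fermions on the two contours, with one-particle energy $\cosh\theta$ and Hamiltonian $H$. The sum of (2.8) over $n$ is then
$$\langle0|\,e^{\mathcal A}\,e^{-rH}\,e^{\mathcal B}\,|0\rangle .$$
Here $\mathcal A$ contains only annihilation operators and has the connected parts of $f$ as its kernels. Likewise $\mathcal B$ is built from creation operators and $\tilde f$.

At $\delta=0$ both $\mathcal A$ and $\mathcal B$ are bilinear. The coefficient of $\delta^k$ therefore contains at most $k$ vertices, each with at most $2k+2$ legs, between the two Gaussian states. The remaining sum over $n$ is a series of Fredholm minors, which converges absolutely by Hadamard's inequality.

By Wick's theorem, $G_k/G_0$ is a finite sum of integrals. Each leg carries a factor $e^{-\frac r2\cosh\theta}$. Each contraction is a block of $R$ or of $1-R$, up to elementary factors. By (3.1), every integrand is then a sum of elementary functions times products with one factor per variable, chosen from
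$$e^{-r\cosh\theta_i},\qquad e^{-\frac r2\cosh\theta_i}\,\Psi_a(\pm u_i),\quad a=1,2. \tag{3.8}$$
We move the contours slightly, so that their imaginary parts are pairwise distinct. Every elementary function is then regular on them.

The second step uses the finiteness of holonomic integrals [16], as is done for Feynman integrals [17]. We need it in the following form.

> Let $\mathcal P$ be a field of characteristic zero and $\mathcal O=\mathcal P[u_i^{\pm1},(u_i^2-u_j^2)^{-1}]$. Let $\mathcal M$ be a free $\mathcal O$-module of finite rank, with commuting $\mathcal P$-linear operators $\nabla_i$ that obey the Leibniz rule for $u_i\partial/\partial u_i$. Then $\mathcal M/\sum_i\nabla_i\mathcal M$ has finite dimension over $\mathcal P$.

The conclusion passes to quotients of $\mathcal M$.

Fix one of the integrals. Let $\mathcal M$ be the $\mathcal O$-span of all products of the factors (3.8), the finitely many exponentials that occur, and monomials in the $\theta_i$ up to the degree that occurs. By (3.1), $\mathcal M$ is stable under $\partial_r$ and under each $\partial_{\theta_i}$. It is a quotient of a tensor product of one-variable connections, so the theorem applies.

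Every element of $\mathcal M$ is integrable, and integration annihilates $\partial_{\theta_i}\mathcal M$. The integrals of elements of $\mathcal M$ therefore form a finite-dimensional $\mathcal P$-vector space, stable under $d/dr$. Adding finitely many such spaces gives one that contains $G_k/G_0$.

Finally, (1.2) and the decay at infinity give
$$\frac{G_0'}{G_0}=\frac r2\big(\varphi'^2-\sinh^2\varphi\big)-\frac{\nu^2}{2r}\tanh^2\varphi\ \in\ \mathcal P .$$
So all the derivatives of $G_k$ lie in one finite-dimensional $\mathcal P$-vector space, and they are linearly dependent. This proves (I).

## 4. Concluding Remarks

In perturbation theory, the transcendent of the free point is the only non-linear ingredient of the sine-Gordon 2-point functions. Every correction follows from it by solving linear equations.

Two features of the first correction have no counterpart in [3]. Soliton reflection couples $\Psi(u)$ to $\Psi(-u)$ and brings in the index $\alpha+\alpha'$. The pole that becomes the first breather leaves the contact term in (1.4).

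Our proof gives no bound on the order of the equation for $G_k$ that is uniform in $k$, so it yields no equation at finite coupling. The structure of (1.4), which pairs two fermion bilinears through the first-order S-matrix, suggests that the quantum affine symmetry mentioned in [3] may organize the higher orders.

## Appendix A. The first-order form factors

We check the conditions of section 2.1 for (2.7). Boundedness holds because $F^{(0)}$ and $P_{ij}F^{(0)}$ are $O(e^{(|\alpha|-\frac12)|\theta_1|})$, while the coefficients grow at most linearly.

Equations (2.2) and (2.3) reduce respectively to
$$t_{ij}(\theta)-t_{ji}(-\theta)=i\pi\Big(d_{ij}+\frac{P_{ij}}{\sinh\theta}\Big),\qquad t_{1j}(\theta+2\pi i)\,\omega_1=\omega_1\,t_{j1}(-\theta).$$
Both follow from three facts: $d$ and $h_\alpha$ are odd and periodic; $P_{1j}\omega_1=\omega_1^{-1}P_{1j}$; and $\varepsilon_i\omega_i/\sin2\pi\alpha=i+\varepsilon_i\cot2\pi\alpha$.

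At $\theta_{12}=0$ with opposite charges, $P_{12}F^{(0)}=-F^{(0)}$. The polar part of $t_{12}F^{(0)}$ is then $-i\pi F^{(0)}/\theta_{12}$, as (2.5) requires. For equal charges, $t_{12}$ and $F^{(0)}/\theta_{12}$ are both regular.

For (2.4), put $\theta_{12}=i\pi+y$ and $\varepsilon=\varepsilon_1$, and let $j\ge3$.

**Case $\varepsilon_2=-\varepsilon$.** Cauchy's product formula for $D$ gives
$$P_{12}F^{(0)}=-\omega_1^{-1}\Big[1-\varepsilon y\Big(2\alpha+\sum_j\varepsilon_j\coth\theta_{2j}\Big)+O(y^2)\Big]F^{(0)} .$$
Also $h_\alpha(i\pi+y)=-1/(y\sin2\pi\alpha)+O(y)$. The double pole cancels, and $t_{12}$ acts at $y=0$ as
$$-\frac{\pi}{2\sin2\pi\alpha}\Big(2\alpha+\sum_j\varepsilon_j\coth\theta_{2j}\Big).$$
The constant cancels the change $n\to n-1$ in the first term of (2.7).

The terms with $P_{1j}$ or $P_{2j}$ have no pole, since they make charges 1 and 2 equal. The remaining part of $t_{1j}+t_{2j}$ at $y=0$ is
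$$\frac\pi2(i+\varepsilon\cot\pi\alpha)\,d_{2j}+\frac{\pi\,\varepsilon_j\coth\theta_{2j}}{2\sin2\pi\alpha}.$$
The $\coth$ terms cancel against those from $t_{12}$. The free residue carries a factor $1-\omega_1$, and
$$(1-\omega_1)(i+\varepsilon\cot\pi\alpha)=-2i\omega_1.$$
Thus $2\pi i$ times the residue is $(1-\omega_1)F^{(1)}-i\pi\omega_1\sum_jd_{2j}F^{(0)}$, evaluated on $\theta_3,\dots,\theta_N$. This is (2.4) at first order.

**Case $\varepsilon_2=\varepsilon$.** Poles arise only from $P_{2j}$ and $P_{1j}$ with $\varepsilon_j=-\varepsilon$. They multiply the free form factor of $\theta_3,\dots,\theta_N$, with $\varepsilon_j$ reversed, by
$$\frac{\pi\varepsilon\,\omega_1}{2\sin2\pi\alpha}\;\frac{(1-\omega_1)-(1-\omega_1^{-1})}{\sinh\theta_{2j}}=-\frac{i\pi\omega_1}{\sinh\theta_{2j}} .$$
This is the reflection term of (2.4).

## Appendix B. Relations between Cauchy determinants

Let $Q(\zeta)=\prod_k\sinh(\zeta-\theta_k)\big/\prod_l\sinh(\zeta-\theta_l')$. Cauchy's formula gives
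$$X_{ij}=\prod_{k\ne i}\frac{\sinh(\theta_j'-\theta_k)}{\sinh(\theta_i-\theta_k)}\prod_{l\ne j}\frac{\sinh(\theta_i-\theta_l')}{\sinh(\theta_j'-\theta_l')}=-\frac{\operatorname{Res}_{\theta_j'}Q}{Q'(\theta_i)\sinh^2(\theta_i-\theta_j')}.$$
The function $Q(\zeta)/\sinh^2(\zeta-\theta_i)$ is $i\pi$-periodic and decays as $\mathrm{Re}\,\zeta\to\pm\infty$. The same holds after multiplying it by $\coth(\theta_i-\zeta)$. The residues of each therefore sum to zero, which gives
$$\sum_jX_{ij}=1,\qquad \sum_j(X_{ij}-1)\coth(\theta_i-\theta_j')=-\sum_{k\ne i}\coth\theta_{ik}. \tag{B.1}$$
The same identities hold with solitons and antisolitons interchanged. Summing them with weights $1$, $\theta_i$ and $\theta_j'$ gives
$$\sum_{\rm opposite}(X_{ij}-1)\coth\theta=0,\qquad \sum_{\rm opposite}(X_{ij}-1)\,\theta\coth\theta=-\sum_{\rm equal}\theta\coth\theta .$$
We also have
$$\mathcal E\log D=\sum_{\rm equal}\frac\theta2\coth\frac\theta2-\sum_{\rm opposite}\frac\theta2\tanh\frac\theta2,\qquad \partial_+\log D=-\frac12\sum_{\rm opposite}\tanh\frac\theta2 .$$
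Combining these with $2\coth\theta=\coth\frac\theta2+\tanh\frac\theta2$ gives (2.11).

## Appendix C. Proof of the linear system

We follow the method of [3,4]. In $e(x)$, replace $r\cosh\theta$ by $zu+\bar z/u$. Define
$$p=(1+K)^{-1}e,\qquad \bar p=(1+K)^{-1}(e/x),\qquad C_{ab}=\langle p_a,e_b/x\rangle .$$
The commutator $[x,K]$ has kernel $e(x)^TJe(y)$, so $R=p(x)^TJp(y)/(x-y)$. Moreover,
$$\partial_ze=-\frac x2\sigma_3e,\qquad \partial_{\bar z}e=-\frac{1}{2x}\sigma_3e,\qquad \partial_zK=-\frac12e(x)^T\sigma_1e(y),\qquad \partial_{\bar z}K=\frac{e(x)^T\sigma_1e(y)}{2xy}.$$

Commuting $x^{\pm1}$ through the resolvent gives
$$x\bar p=\Gamma p,\qquad \partial_zp=\Big(B-\frac x2\sigma_3\Big)p,\qquad \partial_{\bar z}p=-\frac1{2x}\Gamma^{-1}\sigma_3\Gamma p,\qquad \partial_z\bar p=-\frac12\Gamma\sigma_3p,$$
$$\Gamma=\begin{pmatrix}1-C_{21}&C_{11}\\-C_{22}&1+C_{12}\end{pmatrix},\qquad B=\begin{pmatrix}0&\langle p_1,e_1\rangle\\ \langle p_2,e_2\rangle&0\end{pmatrix}.$$
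These imply $\partial_z\Gamma=-\Gamma B$. The kernel of $[x^{-1},R]$ equals both $-\bar p(x)^TJ\bar p(y)$ and $-p(x)^TJp(y)/xy$, so $\det\Gamma=1$.

At $z=\bar z$, the symmetry $x\to-1/x$ gives $C_{22}=-C_{11}$. We may therefore write
$$\Gamma=e^{a\sigma_3/2}\,e^{\varphi\sigma_1}\,e^{a\sigma_3/2},\qquad \sinh\varphi=C_{11}\sim2\sqrt\gamma\,K_\nu(r).$$

Put $z=\frac r2e^{\psi}$ and $\bar z=\frac r2e^{-\psi}$. Shifting $\theta$ shows that
$$\partial_\psi p=\Big(\partial_\theta-\frac12-\frac\nu2\sigma_3\Big)p .$$
It also shows that $\Gamma_{12}\propto e^{-\nu\psi}$ and $\Gamma_{21}\propto e^{\nu\psi}$, while the diagonal entries do not depend on $\psi$.

At $\psi=0$ we have $\partial_z=\partial_r+r^{-1}\partial_\psi$ and $\partial_{\bar z}=\partial_r-r^{-1}\partial_\psi$. The equation $\partial_z\Gamma=-\Gamma B$ becomes
$$ra'=\nu\tanh^2\varphi,\qquad e^{a}B_{12}=-\varphi'+\frac\nu r\tanh\varphi,\qquad e^{-a}B_{21}=-\varphi'-\frac\nu r\tanh\varphi .$$
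Now set
$$\Psi=u^{-1/2}\,e^{\varphi\sigma_1/2}\,e^{a\sigma_3/2}\,p .$$
The two matrices have determinant 1, so they preserve $J$. Substituting into the equations for $\partial_zp$ and $\partial_{\bar z}p$ gives (3.1) and (3.2).

In the compatibility condition of (3.1), the terms in $x^{\pm1}$ cancel identically. The constant term is the second equation of (1.2).
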